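\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gw}{\underline{c}}
\newcommand{\cyl}{\overline{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\semb}{\overset{\mathrm s}{\hookrightarrow}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Symplectic Barriers via Explicit Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haim-Kislev, Hind, and Ostrover proved that removing a codimension-two linear
subspace of K\"ahler angle $t$ from the ball of capacity one leaves a domain of
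capacity $(1+t)/2$. We give a short proof of this theorem, in which each of the
two bounds comes from a map written in closed form. A variant of one of these
maps also confirms their prediction for the Gromov width of the complement of a
fine grid of parallel subspaces.
\end{abstract}

\section{Introduction and Results}

Deleting a submanifold from a symplectic manifold does not change its volume,
but may well decrease its symplectic size. Biran~\cite{B} discovered this
phenomenon for Lagrangian submanifolds. Haim-Kislev, Hind, and
Ostrover~\cite{HHO1} found symplectic submanifolds with the same effect, and
named them symplectic barriers. Size is understood here in the following sense.
In $\C^n\simeq\R^{2n}$, with the form $\omega=\sum dx_j\wedge dy_j$, consider the
ball $B^{2n}(r)=\{\pi|z|^2<r\}$ and the cylinder $Z^{2n}(r)=\{\pi|z_1|^2<r\}$,
and write $\semb$ for a symplectic embedding.

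\begin{definition}\label{def-capacity}
A (normalized) symplectic capacity assigns a number $c(M,\omega)\in[0,\infty]$
to each $2n$-dimensional symplectic manifold, in such a way that
\begin{itemize}
\item $M\semb N$ implies $c(M)\le c(N)$,
\item $c(M,\lambda\omega)=|\lambda|\,c(M,\omega)$ for every real $\lambda\ne0$,
\item $c(B^{2n}(1))=c(Z^{2n}(1))=1$.
\end{itemize}
\end{definition}

\noindent Capacities exist by Gromov's non-squeezing theorem~\cite{Gr}. By the
axioms, each of them lies between the Gromov width
$\gw(M)=\sup\{r: B^{2n}(r)\semb M\}$ and the cylindrical capacity
$\cyl(M)=\inf\{r: M\semb Z^{2n}(r)\}$.

\medskip

Let $E_t\subset\R^{2n}$ be a linear subspace of codimension two and K\"ahler
angle $t$, which means that $|\omega(n_1,n_2)|=t$ for an orthonormal basis
$n_1,n_2$ of $E_t^\perp$. Sackel, Song, Varolgunes, and Zhu~\cite{SSVZ} asked for
the capacity of the complement of $E_t$ in the ball. The purpose of this note is
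to give an elementary proof of the answer, which is the main theorem
of~\cite{HHO2}.

\begin{theorem}[Haim-Kislev--Hind--Ostrover]\label{thm-main}
If $n\ge2$ and $t\in[0,1]$, then every symplectic capacity $c$ satisfies
$$c(B^{2n}(1)\setminus E_t)=\frac{1+t}{2}.$$
\end{theorem}

Most of the proof in~\cite{HHO2} is devoted to the upper bound. Compact subsets
of $B^4(1)\setminus E_t$ are moved, by a sequence of symplectic isotopies, into
the complement of a Lagrangian plane in $B^4(1+t)$. One then applies Theorem~1.3
of~\cite{SSVZ}, which identifies this complement with an open subset of an
ellipsoid. For the lower bound, a four-dimensional ball is embedded and pushed
off $E_t$, and a further Hamiltonian construction raises the dimension. The
cases $t=0$ and $t=1$ are deduced from~\cite{B,SSVZ} and~\cite{HHO1},
respectively.

The proof in Section~\ref{sec-one} relies on none of these results, uses no
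isotopies or cut-off functions, and treats all $n$ and $t$ together. It also
shows that the infimum defining $\cyl$ is attained: the whole of
$B^{2n}(1)\setminus E_t$ embeds into $Z^{2n}(\frac{1+t}2)$. The tools are
classical, namely action-angle variables for a circle action (see~\cite{FR} for
a related use), and Traynor's way of fitting a ball into a toric
domain~\cite{T}. The planar region $R$ in Proposition~\ref{prop-upper} already
occurs in both halves of the proof in~\cite{HHO2}. What we add is that a circle
symmetry places the entire four-dimensional complement over $R$, and that in
coordinates adapted to this symmetry the lower bound reduces to Traynor's
construction.

\medskip

The same coordinates are useful for families of parallel subspaces. Fix a
lattice $\Lambda$ in the plane $E_t^\perp$, and put
$\Sigma^t_\eps=E_t+\eps\Lambda$. It is shown in~\cite{HHO2} that the
Hofer--Zehnder and cylindrical capacities of $B^{2n}(1)\setminus\Sigma^t_\eps$
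tend to $t$ as $\eps\to0$. For the Gromov width, the authors obtain a lower bound
$f(t)\ge t-0.07$, and suggest that the limit is again $t$. This is indeed so.

\begin{theorem}\label{thm-grid}
If $n\ge2$ and $t\in(0,1)$, then $\gw(B^{2n}(1)\setminus\Sigma^t_\eps)\ge t$ for
all $\eps>0$, and every symplectic capacity $c$ satisfies
$$\lim_{\eps\to0}c(B^{2n}(1)\setminus\Sigma^t_\eps)=t.$$
\end{theorem}

Only the sharp bound on the Gromov width is, to our knowledge, new.
Theorem~\ref{thm-grid} is proved in Section~\ref{sec-many}, and plays no role in
the proof of Theorem~\ref{thm-main}.

\section{The Complement of One Subspace}\label{sec-one}

This section contains the proof of Theorem~\ref{thm-main}. Put
$$\alpha=\sqrt{\tfrac{1+t}{2}},\qquad \beta=\sqrt{\tfrac{1-t}{2}},\qquad
s=2\alpha\beta,$$
so that $\alpha^2+\beta^2=1$, $\alpha^2-\beta^2=t$, and $s^2+t^2=1$. If the
normals to $E_t$ are ordered so that $\omega(n_1,n_2)=t$, then their Hermitian
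Gram matrix depends only on $t$. Hence $E_t$ is unique up to a unitary map, and
we may take
$$E_t=\{u=0\},\qquad\text{where}\quad u(z)=\alpha z_1-\beta\bar z_2 .$$
Indeed, the gradients $n_1=(\alpha,-\beta,0,\dots,0)$ and
$n_2=(i\alpha,i\beta,0,\dots,0)$ of $\Re u$ and $\Im u$ are orthonormal, and
$\omega(n_1,n_2)=t$.

\medskip

Each bound reflects one feature of this equation. First, inside the ball, $E_t$
is confined to $\{\pi|z_1|^2\le\beta^2\}$, which leaves room for a ball of any
capacity below $1-\beta^2=\alpha^2$ (Proposition~\ref{prop-lower}). Second, the
circle action $(e^{i\theta}z_1,e^{-i\theta}z_2)$ multiplies $u$ by
$e^{i\theta}$, so $\arg u$ is a global angle variable on the complement of
$E_t$. In dimension four, splitting off this angle and its momentum leaves a
planar region of area $\alpha^2$ (Proposition~\ref{prop-upper}).

\medskip

We begin with an explicit form of a well-known planar embedding
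(cf.~\cite{T} and Section~3.1 of~\cite{S}).

\begin{lemma}\label{lem-point}
For every $\delta>0$ there is a symplectic embedding
$\sigma:B^2(1)\to\C\setminus\{0\}$ such that
$\pi|\sigma(z)|^2\le\pi|z|^2+\delta$.
\end{lemma}

\begin{proof}
For $\eps>0$, let $g(x)=x+\eps\tanh(x/\eps^2)$ and
$$\sigma(x+iy)=g(x)+i\Bigl(\frac{y}{g'(x)}+\eps\Bigr).$$
This is an area preserving diffeomorphism of $\C$. Its only zero is
$-i\eps g'(0)=-i(1+\eps)$, which lies outside $B^2(1)$. Since $g'\ge1$ and
$|g(x)-x|\le\eps$, we have $|\sigma(z)|\le|z|+2\eps$, and it remains to take
$\eps$ small.
\end{proof}

\begin{proposition}\label{prop-lower}
If $0<\delta<\alpha^2$, then
$B^{2n}(\alpha^2-\delta)\semb B^{2n}(1)\setminus E_t$.
\end{proposition}

\begin{proof}
On $E_t$ we have $\alpha|z_1|=\beta|z_2|$, and so
$|z_1|^2=\beta^2(|z_1|^2+|z_2|^2)$. Thus
\begin{equation}\label{eq-confined}
E_t\cap B^{2n}(1)\subset\{\pi|z_1|^2\le\beta^2\}.
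\end{equation}
The map of $\C\setminus\{0\}$ that preserves $\arg z$ and adds $\beta^2$ to
$\pi|z|^2$ is a symplectic embedding. Applying it after the map of
Lemma~\ref{lem-point}, we get $\varphi:B^2(1)\semb\C$ with
$$\beta^2<\pi|\varphi(z)|^2\le\pi|z|^2+\beta^2+\delta .$$
By the second inequality, $z\mapsto(\varphi(z_1),z_2,\dots,z_n)$ takes
$B^{2n}(\alpha^2-\delta)$ into $B^{2n}(1)$. By the first inequality
and~\eqref{eq-confined}, the image misses $E_t$.
\end{proof}

We now come to the upper bound.

\begin{proposition}\label{prop-upper}
$B^{2n}(1)\setminus E_t\semb Z^{2n}(\alpha^2)$.
\end{proposition}

\begin{proof}
Since $B^{2n}(1)\subset B^4(1)\times\C^{n-2}$ and $u$ depends only on $z_1,z_2$,
it is enough to treat $n=2$ and then take the product with the identity.

\medskip\noindent{\it Step 1. Coordinates on the complement.}
For $z\in\C^2\setminus E_t$, put $\theta=\arg u(z)\in\R/2\pi\Z$ and
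$w=(e^{-i\theta}z_1,e^{i\theta}z_2)$, so that $u(w)=|u(z)|>0$. Make the unitary
change of variables
$$h=\alpha w_1+\beta w_2,\qquad \zeta=\xi+i\eta=\beta w_1-\alpha w_2 .$$
The number $h$ is real, because $\Im h=\Im u(w)=0$. Solving for $z$ gives
\begin{equation}\label{eq-param}
z=\bigl(e^{i\theta}(\alpha h+\beta\zeta),\;
e^{-i\theta}(\beta h-\alpha\zeta)\bigr),
\qquad u(z)=e^{i\theta}(th+s\xi).
\end{equation}
Therefore $(\zeta,h,\theta)$ identifies $\C^2\setminus E_t$ diffeomorphically
with the subset of $\C\times\R\times\R/2\pi\Z$ on which
\begin{equation}\label{eq-half}
th+s\xi>0 .
\end{equation}
From~\eqref{eq-param} we also read off
$$|z|^2=h^2+|\zeta|^2,\qquad
\mu:=|z_1|^2-|z_2|^2=t(h^2-|\zeta|^2)+2sh\xi .$$

\medskip\noindent{\it Step 2. The embedding.}
As the change of variables is unitary and $h$ is real,
$$\Im(\bar z_1dz_1+\bar z_2dz_2)
=\Im(\bar w_1dw_1+\bar w_2dw_2)+\mu\,d\theta
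=\Im(\bar\zeta\,d\zeta)+\mu\,d\theta .$$
Differentiating, we find $\omega=d\xi\wedge d\eta+\frac12\,d\mu\wedge d\theta$.
Since $|\mu|<1$ on the ball, the map
$$\Phi:B^4(1)\setminus E_t\to\C^2,\qquad
\Phi(z)=\bigl(\zeta,\ \sqrt{1+\mu}\;e^{i\theta}\bigr),$$
is smooth and symplectic. It is also injective. Indeed, $\Phi(z)$ determines
$\zeta$, $\theta$ and $\mu$. For fixed $\zeta$, the values of $h$ allowed
by~\eqref{eq-half} form an interval, on which
$\partial\mu/\partial h=2(th+s\xi)>0$, so $h$ is determined as well.

\medskip\noindent{\it Step 3. The range of $\zeta$.}
Write $\ell=\ell(\eta)=\sqrt{1/\pi-\eta^2}$, so that $h^2+\xi^2<\ell^2$ on
$B^4(1)\setminus E_t$. In particular $\xi<\ell$. If $\xi\le0$,
then~\eqref{eq-half} says that $s|\xi|<th$, and hence
$$\xi^2=t^2\xi^2+s^2\xi^2<t^2(\xi^2+h^2)\le t^2\ell^2 .$$
Thus $\Phi$ takes values in $R\times\C$, where
$$R=\{-t\ell<\xi<\ell\}=\{|\xi-\beta^2\ell|<\alpha^2\ell\}$$
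is a half disc of area $\frac12$ joined to a half ellipse of area $\frac t2$.
Finally,
$$\kappa(\xi+i\eta)=\frac{\xi-\beta^2\ell(\eta)}{\alpha}+i\alpha\eta$$
is an area preserving embedding of $R$, and
$\pi|\kappa|^2<\pi\alpha^2(\ell^2+\eta^2)=\alpha^2$. So
$(\kappa\times\Id)\circ\Phi$ embeds $B^4(1)\setminus E_t$ symplectically into
$Z^4(\alpha^2)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
By Definition~\ref{def-capacity}, Propositions~\ref{prop-lower}
and~\ref{prop-upper} give
$\alpha^2-\delta\le c(B^{2n}(1)\setminus E_t)\le\alpha^2$ for all small
$\delta>0$, and $\alpha^2=\frac{1+t}2$.
\end{proof}

\section{The Complement of a Family of Parallel Subspaces}\label{sec-many}

Here we prove Theorem~\ref{thm-grid}. Let $0<t<1$, keep $\alpha,\beta,s,u$ as
above, and write $z'=(z_3,\dots,z_n)$. For $0\le k<1$ consider the linear map
$$T_k(z)=\Bigl(\frac{z_1+k\bar z_2}{\sqrt{1-k^2}},\
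\frac{z_2+k\bar z_1}{\sqrt{1-k^2}},\ z'\Bigr).$$
It acts on $(x_1,x_2)$ by a symmetric matrix and on $(y_1,y_2)$ by the inverse
matrix, and so it is symplectic. For $T=T_{\beta/\alpha}$ one computes
$u(Tz)=\sqrt t\,z_1$ and
\begin{equation}\label{eq-Q}
Q(z):=t\,|Tz|^2=t^2|z_1|^2+|z_2+s\bar z_1|^2+t|z'|^2 .
\end{equation}
Thus $T^{-1}$ takes $B^{2n}(1)$ to the ellipsoid $K=\{\pi Q<t\}$, and the
translates of $E_t$ to the level sets of $z_1$. In particular, it takes
$\Sigma^t_\eps$ to $\{z_1\in\eps\Gamma\}$ for a fixed lattice $\Gamma\subset\C$.

\medskip

For the upper bound we follow~\cite{HHO1,HHO2} and stretch the $z_1$-plane. The
next lemma is a form of Lemma~2.1 in~\cite{HHO1}, and the use of an area
contracting flow is taken from there.

\begin{lemma}\label{lem-stretch}
For every $L>1$ there are a constant $C$ and a symplectic embedding
$\psi:\C\setminus\Gamma\to\C$ such that $|\psi(z)/L-z|\le C$.
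\end{lemma}

\begin{proof}
After conjugating by a real linear map, we may assume that $\Gamma=\Z+i\Z$. The
Weierstrass zeta function $W$ of this lattice is holomorphic off $\Gamma$, equals
$1/z+O(1)$ near $0$, and satisfies $W(z+\gamma)=W(z)+\pi\bar\gamma$ for
$\gamma\in\Gamma$. Hence the vector field $V(z)=\overline{W(z)}-\pi z$ is
$\Gamma$-periodic, has divergence $-2\pi$, and equals $z/|z|^2+O(1)$ near $0$. In
small discs around the lattice points its trajectories move away from the
centers, and outside these discs $V$ is bounded. So for each $\tau>0$ the
time-$\tau$ map $\phi^\tau$ is defined on all of $\C\setminus\Gamma$, moves
points by a bounded distance, and multiplies area by $e^{-2\pi\tau}$. Take
$\psi=L\phi^\tau$ with $e^{\pi\tau}=L$.
\end{proof}

\begin{proposition}[\cite{HHO2}]\label{prop-grid-upper}
$\limsup_{\eps\to0}\cyl(B^{2n}(1)\setminus\Sigma^t_\eps)\le t$.
\end{proposition}

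\begin{proof}
Fix $L>1$. The symplectic embedding $\psi_\eps(z)=\eps\psi(z/\eps)$ of
$\C\setminus\eps\Gamma$ satisfies $|\psi_\eps(z)/L-z|\le C\eps$.
By~\eqref{eq-Q}, we have $|z_2+s\bar z_1|<\sqrt{t/\pi}$ on $K$. Hence, on
$K\setminus\{z_1\in\eps\Gamma\}$, the second component of
$T_{s/L}\circ(\psi_\eps\times\Id)$ has modulus
$$\frac{\bigl|z_2+s\,\overline{\psi_\eps(z_1)}/L\bigr|}{\sqrt{1-s^2/L^2}}
<\frac{\sqrt{t/\pi}+C\eps}{\sqrt{1-s^2/L^2}}.$$
The upper limit in question is therefore at most $t/(1-s^2/L^2)$. Now let
$L\to\infty$.
\end{proof}

For the lower bound, we adapt Lemma~\ref{lem-point} so as to avoid finitely many
points.

\begin{lemma}\label{lem-points}
Let $F\subset\C$ be finite, let $D\subset\C$ be bounded, and let $\delta>0$.
There is an area preserving diffeomorphism $\sigma$ of $\C$ such that
$\sigma(D)\cap F=\emptyset$, and such that $\sigma(x+iy)$ always lies within
$2\delta$ of the segment from $x$ to $x+iy$.
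\end{lemma}

\begin{proof}
Pick $b\in(0,\delta)\setminus\Im F$, and then $m\in(0,1)$ with
$m|y|<|\Im p-b|$ for all $x+iy\in D$ and $p\in F$. Take a smooth function
$\rho:\R\to[m,1]$ which equals $m$ on the finite set $\Re F$ and satisfies
$\int_\R(1-\rho)<\delta$. Let $g$ be the inverse of $x\mapsto\int_0^x\rho$. Then
$|g(x)-x|<\delta$ and $1/g'=\rho\circ g\in[m,1]$, so the area preserving
diffeomorphism
$$\sigma(x+iy)=g(x)+i\Bigl(\frac{y}{g'(x)}+b\Bigr)$$
has the second property. If $\sigma(x+iy)=p\in F$, then $\rho(g(x))=m$ and
$\Im p-b=my$, whence $x+iy\notin D$.
\end{proof}

\begin{proposition}\label{prop-grid-lower}
If $\Sigma$ is a finite union of translates of $E_t$, then
$\gw(B^{2n}(1)\setminus\Sigma)\ge t$.
\end{proposition}

\begin{proof}
Let $0<r<t$. We must embed $B^{2n}(r)$ into $K\setminus\{z_1\in F\}$, where
$F\subset\C$ is finite. The linear map
$$S(z)=\Bigl(tx_1+i\,\frac{y_1-sy_2}{t},\ \ x_2+sx_1+iy_2,\ \ z'\Bigr)$$
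is symplectic, so it suffices to embed $X=S^{-1}B^{2n}(r)$. Using $s^2+t^2=1$,
rewrite~\eqref{eq-Q} as
$$Q(z)=t^2x_1^2+(x_2+sx_1)^2+(y_1-sy_2)^2+t^2y_2^2+t|z'|^2 .$$
Comparing term by term gives $Q(z)\le|Sz|^2$. Let $z^0=(x_1,z_2,z')$ be the
point obtained from $z$ by setting $y_1=0$. At $z^0$ the third and fourth terms
add up to $y_2^2$, so $Q(z^0)\le|Sz|^2$ as well. Hence, for every $z\in X$, the
segment from $z^0$ to $z$ lies in the compact convex set
$\{\pi Q\le r\}\subset K$.

Choose $\delta>0$ so that the closed $2\delta$-neighborhood of this set is still
contained in $K$, and apply Lemma~\ref{lem-points} with $D$ the projection of $X$
to the $z_1$-plane. Then $\sigma\times\Id$ maps $X$ into
$K\setminus\{z_1\in F\}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-grid}}]
Only finitely many of the subspaces in $\Sigma^t_\eps$ meet the ball, so the
first assertion follows from Proposition~\ref{prop-grid-lower}. Since
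$\gw\le c\le\cyl$, the second then follows from
Proposition~\ref{prop-grid-upper}.
\end{proof}

\end{document}
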